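# When are the admissible and permissible sets equal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every root system, all dominant coweights $\mu$ for which the Kottwitz–Rapoport sets $\mathrm{Adm}(\mu)$ and $\mathrm{Perm}(\mu)$ coincide. We also solve the problem at every parahoric level for all $\mu$ in the classical types and $G_2$, and for minuscule $\mu$ in all types. No computer calculation is used.

## 1. Introduction

Let $\Phi$ be an irreducible reduced root system of rank $n$, with Weyl group $W$, coroot lattice $Q^\vee$ and coweight lattice $P^\vee$. Roots are linear forms on $V=Q^\vee\otimes\mathbb R$. Put $W_{\rm aff}=Q^\vee\rtimes W$ and $\widetilde W=P^\vee\rtimes W$.

Number the simple roots $\Delta=\{\alpha_1,\dots,\alpha_n\}$ as in Bourbaki, and let $\omega_1,\dots,\omega_n$ be the fundamental **coweights**. Write the highest root as $\sum m_k\alpha_k$ and put $m_0=1$. The closed base alcove $A$ has vertices $v_0=0$ and $v_k=\omega_k/m_k$. We call $m_k$ the *mark* of any point of $\widetilde Wv_k$. It is the order of that point in $V/P^\vee$.

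For a dominant coweight $\mu=\sum\ell_i\omega_i$, put $\operatorname{supp}\mu=\{i:\ell_i>0\}$ and $P_\mu=\operatorname{Conv}(W\mu)$. Kottwitz and Rapoport [KR] defined
$$\mathrm{Adm}(\mu)=\{x\in\widetilde W: x\le t_\lambda\text{ for some }\lambda\in W\mu\},$$
$$\mathrm{Perm}(\mu)=\{x\in W_{\rm aff}t_\mu: xz-z\in P_\mu\text{ for all }z\in A\}.$$
They proved $\mathrm{Adm}(\mu)\subseteq\mathrm{Perm}(\mu)$ and asked when equality holds. For a general root datum the question reduces to our setting: passing to the adjoint datum induces bijections on both sets, and there both sets are products over the irreducible factors [S2, §2.2].

### Previous results

* Equality holds for minuscule $\mu$ in types $A$ and $C$ (Kottwitz–Rapoport [KR]) and in types $B$ and $D$ (Smithling [S1, S2]).
* Haines and Ngô [HN] proved equality for all $\mu$ in type $A$ and for multiples of $\omega_n$ in type $C_n$. They showed that it fails for sufficiently regular $\mu$ in rank at least $4$ outside type $A$.
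* Smithling [S3, S4] studied coweights of the form $(1^s,0^{n-s})$, obtaining further equalities as well as counterexamples in types $B$ and $D$.
* Sauermann [Sa] showed that equality fails for the nonzero minuscule coweights of $E_6$ and $E_7$, using examples found by computer.
* Schremmer [Sc] showed that equality holds for *all* $\mu$ exactly in types $A_n$, $B_2=C_2$, $C_3$ and $G_2$.

The equality is also a hypothesis in recent moduli descriptions of local models [LRVW].

### New results

**Theorem 1.** *Let $\mu$ be any dominant coweight. Then $\mathrm{Adm}(\mu)=\mathrm{Perm}(\mu)$ if and only if $\mu$ satisfies the following condition.*

| Type | Condition |
|---|---|
| $A_n$, $G_2$ | no restriction |
| $B_n$, $n\ge3$ | $\operatorname{supp}\mu\subseteq\{1,2\}$ |
| $C_n$, $n\ge2$ | $\operatorname{supp}\mu\subseteq\{i,i+1\}$ for some $i$, or $\operatorname{supp}\mu\subseteq\{n-2,n-1,n\}$ |
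| $D_4$ | $\operatorname{supp}\mu\subseteq\{2,i\}$ for some $i\in\{1,3,4\}$ |
| $D_n$, $n\ge5$ | $\operatorname{supp}\mu\subseteq\{1,2\}$, or $\mu\in\{\omega_{n-1},\omega_n\}$ |
| $F_4,E_6,E_7,E_8$ | $\mu=0$ |

For example, the main theorem of [S2] extends from $(1,0,\dots,0)$ to every integral $(p,q,0,\dots,0)$ with $p\ge q\ge0$. The answer does not depend only on the support: in $D_n$ with $n\ge5$, equality holds for $\omega_n$ and fails for $2\omega_n$.

For a nonempty face $F$ of $A$, let $W_F\subset W_{\rm aff}$ be its pointwise stabilizer, and put
$$\mathrm{Adm}_F(\mu)=W_F\,\mathrm{Adm}(\mu)\,W_F,\qquad \mathrm{Perm}_F(\mu)=\{x\in W_{\rm aff}t_\mu: xz-z\in P_\mu\text{ for all }z\in F\}.$$

In types $B,C,D$ write $\mu=(\mu_1,\dots,\mu_n)$ in the usual coordinates, set $\mu_{n+1}=0$, and consider the condition
$$\text{for each } s \text{ with } 2\le s\le n-2,\quad \mu_1=\mu_s\ \text{ or }\ \mu_{s+1}=0.\tag{$*$}$$
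It fails exactly when there are $i,j\in\operatorname{supp}\mu$ with $i\le n-3$ and $j\ge i+2$.

**Theorem 2.** *Let $\mu\ne0$ be dominant. Assume that $\Phi$ is classical or $G_2$, or that $\mu$ is minuscule. Call $v_k$ **allowed** if $m_k=1$, or if $m_k>1$ and the following condition holds.*

| Type | Condition |
|---|---|
| $G_2$ | no restriction |
| $B_n$, $n\ge3$ | $\mu_{k+1}=0$, and either $k\ge n-1$ or $(*)$ holds |
| $C_n$, $n\ge2$ | $k\in\{1,n-1\}$, or $(*)$ holds |
| $D_4$ | at most one of $\ell_1,\ell_3,\ell_4$ is nonzero |
| $D_n$, $n\ge5$ | $\mu\in\{\omega_{n-1},\omega_n\}$, or both $(*)$ and $\mu_{\min(k,n-k)+1}=0$ hold |
| $E_6,E_7$ | $m_k=2$ |

*If all vertices of $F$ are allowed, then $\mathrm{Adm}_F(\mu)=\mathrm{Perm}_F(\mu)$. Otherwise $\mathrm{Perm}(\mu)\not\subseteq\mathrm{Adm}_F(\mu)$, and in particular $\mathrm{Adm}_F(\mu)\ne\mathrm{Perm}_F(\mu)$.*

**Corollary 3.** *(a) If $\mathrm{Adm}(\mu)=\mathrm{Perm}(\mu)$, then $\mathrm{Adm}_F(\mu)=\mathrm{Perm}_F(\mu)$ for every $F$.*

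*(b) For nonzero minuscule $\mu$, we have $\mathrm{Adm}_F(\mu)=\mathrm{Perm}_F(\mu)$ if and only if all vertices of $F$ have mark at most $2$.*

We do not classify the cases with $F\ne A$ and $\mu$ non-minuscule in types $E$ and $F$.

## 2. The vertex criterion

A *move* replaces $z\in V$ by
$$z-r\beta^\vee,\qquad\text{where }\beta\in\Phi^+,\quad r\ge0,\quad r\equiv\beta(z)\pmod{\mathbb Z}.$$
This is an affine reflection applied to $z$ in the antidominant direction. Write $b\preceq c$ if $b$ is obtained from $c$ by a sequence of moves. For $w\in W$, write $b\preceq_wc$ if $w^{-1}b\preceq w^{-1}c$.

Our one substantial input is the following theorem of Haines and He. It rests on the notion of strong permissibility from [HN].

**Theorem HH** [HH, Theorem 1.3]. *An element $x\in W_{\rm aff}t_\mu$ lies in $\mathrm{Adm}_F(\mu)$ if and only if $xa\preceq_wa+w\mu$ for every vertex $a$ of $F$ and every $w\in W$.*

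The statement is compatible with conjugation by $\widetilde W$, so it holds for any choice of base alcove. Since
$$P_\mu=\bigcap_{w\in W}w\Bigl(\mu-\sum_i\mathbb R_{\ge0}\,\alpha_i^\vee\Bigr),\tag{1}$$
it implies $\mathrm{Adm}_F(\mu)\subseteq\mathrm{Perm}_F(\mu)$.

Moves commute with translation by $P^\vee$. Let $Q_+^\vee$ be the monoid generated by the positive coroots. Then
$$c-b\in Q^\vee_+\ \Longrightarrow\ b\preceq c.\tag{2}$$
Indeed, choose $r\in[0,1)$ with $r\equiv\beta(z)$. Then $z\to z-r\beta^\vee\to z-\beta^\vee$ are two moves.

Call a vertex $v$ **good** for $\mu$ if
$$a\in\widetilde Wv,\quad b\in W_{\rm aff}(a+\mu),\quad b-a\in P_\mu\qquad\Longrightarrow\qquad b\preceq a+\mu .$$

**Lemma 4.** *If all vertices of $F$ are good, then $\mathrm{Adm}_F(\mu)=\mathrm{Perm}_F(\mu)$.*

*Proof.* Let $x\in\mathrm{Perm}_F(\mu)$, let $v$ be a vertex of $F$, and let $w\in W$. Apply the definition to $a=w^{-1}v$ and $b=w^{-1}xv$. This gives $xv\preceq_wv+w\mu$, and Theorem HH applies. ∎

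## 3. Allowed vertices are good

Throughout this section $v_k$ is allowed, $a$ and $b$ are as in the definition of goodness, and
$$c=a+\mu,\qquad d=b-a\in P_\mu,\qquad y=c-b=\mu-d.$$
By (1), $y$ is a nonnegative real combination of simple coroots. We must show $b\preceq c$.

### 3.1. Mark 1, and type $G_2$

If $m_k=1$, then $c\in P^\vee$ and $W_{\rm aff}c=c+Q^\vee$. Thus $y\in Q^\vee_+$ and (2) applies. This covers type $A$, as in [HN].

In type $G_2$, write $(p,q)$ for $p\alpha_1^\vee+q\alpha_2^\vee$, so that $\alpha_1=2p-q$ and $\alpha_2=2q-3p$. The two remaining orbits are as follows, modulo $\mathbb Z^2$.

* The orbit of $v_1$ consists of the classes $(\pm\frac13,0)$. From either class, a move $-r\alpha_1^\vee$ with $0<r<1$ leads to the other.
* The orbit of $v_2$ consists of $(\frac12,0)$, $(\frac12,\frac12)$ and $(0,\frac12)$. The move $-\frac12\alpha_2^\vee$ joins the first two classes in either direction, and $-\frac12\alpha_1^\vee$ joins the last two.

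So we can move from $c$ into the class of $b$ while subtracting a vector with coordinates in $[0,1)$. That vector is the fractional part of $y$. The rest of $y$ lies in $Q^\vee_+$, so $b\preceq c$.

### 3.2. Types $B$, $C$, $D$

Here $V=\mathbb R^n$ and $\alpha_s^\vee=e_s-e_{s+1}$ for $s<n$. The coroot $\alpha_n^\vee$ is $2e_n$, $e_n$, $e_{n-1}+e_n$ in types $B$, $C$, $D$ respectively. The vertices of mark $2$ are $v_k=((\frac12)^k,0^{n-k})$, with $2\le k\le n$, with $1\le k\le n-1$, and with $2\le k\le n-2$, respectively.

The points $b$ and $c$ lie in $(\frac12\mathbb Z)^n$ and have the same number of non-integer coordinates. This number is $k$ in type $B$, and $k$ or $n-k$ in types $C$ and $D$.

**The half-spin case.** Let $\mu=\omega_n=(\frac12,\dots,\frac12)$ in type $D$. The case $\omega_{n-1}$ is symmetric. We have $y_i\in\{0,\frac12,1\}$. The indices with $y_i=\frac12$ split into pairs $\{i,j\}$ with $c_i-c_j\notin\mathbb Z$, and for each pair, subtracting $\frac12(e_i+e_j)$ is a move. If $y$ has an even number of entries $1$, we finish by (2).

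Otherwise there is at least one pair $\{i,j\}$, because a vertex of the cube $[-\frac12,\frac12]^n$ lying in $P_\mu$ lies in $W\mu$. Choose $l$ with $y_l=1$, and name the pair so that $c_i-c_l\notin\mathbb Z$. Replace the move for this pair by the successive moves $-\frac12(e_i+e_l)$ and $-\frac12(e_j+e_l)$. An even number of entries $1$ remain, and (2) applies.

**Setup for the other cases.** Using triality when $n=4$, we may now assume in type $D$ that $(*)$ holds and that $\mu_{r+1}=0$, where $r=\min(k,n-k)$.

Let $h_s(z)$ be the number of non-integers among $z_1,\dots,z_s$. Put
$$T_s=y_1+\dots+y_s,\qquad\delta_s=|h_s(c)-h_s(b)|.$$
Then $T_s\ge0$ and $T_s\equiv\delta_s/2\pmod{\mathbb Z}$, and
$$\delta_s\le\min\bigl(k,\ n-k,\ \#\{i\le s:y_i\notin\mathbb Z\},\ \#\{i>s:y_i\notin\mathbb Z\}\bigr).\tag{3}$$
If $\mu_{s+1}=0$, then $\sum_i|d_i|\le\mu_1+\dots+\mu_s$. Hence
$$\mu_{s+1}=0\ \Longrightarrow\ T_s\ge\sum_{i>s}|y_i|.\tag{4}$$

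We claim that $T_s\ge\delta_s/2$ for all $s$. If $\delta_s\le1$, this follows from the congruence. If $\delta_s\ge2$, then $2\le k,s\le n-2$ by (3), so $(*)$ holds. When $\mu_1=\mu_s$, we have $y_i=\mu_1-d_i\ge0$ for $i\le s$, and the claim follows from (3). When $\mu_{s+1}=0$, it follows from (3) and (4).

If $z_s-z_{s+1}\in\frac12+\mathbb Z$, then $z\to z-\frac12\alpha_s^\vee$ is a move. Call it a *swap at $s$*. It exchanges the classes of $z_s$ and $z_{s+1}$ modulo $\mathbb Z$.

We can pass from $c$ into $b+\mathbb Z^n$ using exactly $\delta_s$ swaps at each $s<n$. To see this, suppose that $g(s)=h_s(c)-h_s(b)$ has a positive maximum, and let $[s_0,s_1]$ be a maximal interval on which it is attained. Then $c_{s_0}\notin\mathbb Z$ and $c_{s_1+1}\in\mathbb Z$. So some $s\in[s_0,s_1]$ has $c_s\notin\mathbb Z$ and $c_{s+1}\in\mathbb Z$. The swap at $s$ lowers $g(s)$ by one and changes no other value of $g$. A negative minimum is treated symmetrically, and we conclude by induction.

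Therefore the vector
$$y'=y-\tfrac12\sum_{s<n}\delta_s\alpha_s^\vee\in\mathbb Z^n$$
satisfies $b+y'\preceq c$, and its partial sums $T_s-\delta_s/2$ are nonnegative.

**Type $C$.** An integer vector with nonnegative partial sums lies in $Q_+^\vee$. So $b\preceq c$ by (2).

**Type $B$.** An integer vector with nonnegative partial sums lies in $Q^\vee_+$ if its total sum is even. So assume that $T_n$ is odd.

Let $j$ be the largest index at which $b$ or $c$ has a non-integer coordinate. Then $j\ge k$. For $s\ge j$ we have $\delta_s=0$ and $\mu_{s+1}=0$. Moreover $T_s\ge1$, since $T_s=0$ would force $T_n=0$ by (4). Hence $y'-e_j\in Q_+^\vee$.

Subtracting $e_j$ is a move whenever the $j$th coordinate is not an integer. Perform it before the swaps if $c_j\notin\mathbb Z$, and after them otherwise. This gives $b\preceq b+y'-e_j\preceq c$.

**Type $D$.** An integer vector $u$ with partial sums $U_s$ lies in $Q^\vee_+$ exactly when $U_s\ge0$ for $s\le n-2$ and both numbers $U_{n-1}\pm u_n$ are even and nonnegative. By (4), $T_{n-1}\pm y_n\ge0$.

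Suppose first that $y_n\notin\mathbb Z$, so that $\delta_{n-1}=1$. Changing the sign of the last coordinate preserves $\Phi^+$, $\mu$ and $\widetilde Wv_k$, and it changes the parity of $T_n$. So we may assume that $T_n$ is even. Then $T_{n-1}-y_n$ is odd. The two numbers attached to $y'$ are $T_n$ and $T_{n-1}-y_n-1$, so $y'\in Q^\vee_+$.

Now suppose that $y_n\in\mathbb Z$, so that $\delta_{n-1}=0$. If $T_n$ is even, then $y'\in Q_+^\vee$. If $T_n$ is odd, let $j$ be the largest index with $c_j-c_n\notin\mathbb Z$ or $b_j-b_n\notin\mathbb Z$. Then $r\le j<n$, and $y_i\in\mathbb Z$ for $i>j$. As in type $B$, we get $\delta_s=0$ and $T_s\ge1$ for $s\ge j$. Both numbers $T_{n-1}\pm y_n$ are odd, so $y'-e_j\in Q_+^\vee$.

Whenever $z_j-z_n\notin\mathbb Z$, we can subtract $e_j$ from $z$ by the two moves $-\frac12(e_j-e_n)$ and $-\frac12(e_j+e_n)$. By the choice of $j$, this is possible either before or after the swaps. Hence $b\preceq c$.

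### 3.3. Minuscule coweights of $E_6$ and $E_7$, mark 2

Identify roots with coroots, of squared length $2$. By symmetry we take $\mu=\omega_1$ in $E_6$; in $E_7$ we have $\mu=\omega_7$. By (2), it suffices to show $b\preceq a+\lambda$ for some $\lambda\in W\mu$.

The points $b$ and $a+\lambda$ all lie in $W_{\rm aff}c$. Since $2c\in P^\vee$, this orbit is contained in $c+\frac12Q^\vee$, and $|z|^2$ is constant modulo $\mathbb Z$ on it.

In particular $2d\in(2\mu+Q^\vee)\cap P_{2\mu}$. The dominant elements of this set are $2\omega_1,\omega_3,\omega_6$ in $E_6$, and $2\omega_7,\omega_6,\omega_1,0$ in $E_7$. In order, they give the following cases.

*Case 1: $d\in W\mu$.* There is nothing to prove.

*Case 2: $d\pm\frac12\alpha\in W\mu$ for a positive root $\alpha$.* Comparing $|b+\frac12\alpha|^2$ with $|b|^2$ gives $\alpha(b)\in\frac12+\mathbb Z$. So $b+\frac12\alpha\to b$ is a move.

*Case 3: $d\pm e_i\in W\mu$ for all $i$,* where the $e_i$ are orthonormal and $\Psi=\{\pm e_i\pm e_j\}$ is a Levi subsystem of type $D_{n-1}$. (For dominant $d$, obtain $\Psi$ by omitting $\alpha_6$ in $E_6$ and $\alpha_1$ in $E_7$.) Comparing norms gives $(b,e_i)\in\frac12\mathbb Z$.

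Suppose that some root of $\Psi$ is non-integral at $b$. Then for some $i\ne j$, all four roots $\pm e_i\pm e_j$ take values in $\frac12+\mathbb Z$ at $b$. Let $\alpha,\beta$ be the positive ones among them. Then $b+\frac12(\alpha+\beta)\in a+W\mu$, and two moves lead from this point to $b$.

The alternative is that $\Psi$ is integral at $b$. The roots integral at a vertex of mark $2$ form a system of type $A_1A_5$ in $E_6$, and of type $A_7$ or $A_1D_6$ in $E_7$. So the type must be $A_1D_6$. The other $64$ roots take values in $\frac12+\mathbb Z$ at $b$. They project to half-spin weights of $\Psi$, so they take the values $\pm\frac12$ at $e_1$. Thus $b+e_1$ has mark $1$, which contradicts $b+e_1\in W_{\rm aff}b$.

*Case 4: $d=0$.* Take as base alcove an alcove with vertex $a$, and let $\tau\in W_{\rm aff}t_\mu$ stabilize it. Then $\tau a\in W_{\rm aff}c=W_{\rm aff}a$, so $\tau a=a$. Since $\tau$ is admissible, Theorem HH gives $b=\tau a\preceq a+\mu$.

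Thus every allowed vertex is good.

## 4. Witnesses

A *region* is an intersection, with nonempty interior, of finitely many closed half-spaces bounded by affine root hyperplanes. It is a union of closed alcoves. For a subset $L$ of a base of $\Phi$, let $W_{\rm aff}(L)\subseteq W_{\rm aff}$ be the affine Weyl group of the subsystem generated by $L$.

Let $a$ be a vertex of some alcove. A **witness** for $\mu$ at $a$ consists of $x\in W_{\rm aff}t_\mu$, $w\in W$ and $L\subseteq w\Delta$ such that:

* **(W1)** $xz-z\in P_\mu$ for all $z$ in some region containing $a$;
* **(W2)** $a+w\mu-xa$ lies in the real span of $L^\vee$;
* **(W3)** $xa\notin W_{\rm aff}(L)(a+w\mu)$.

Conjugation by $\widetilde W$ carries witnesses to witnesses. In particular, after moving $a$ within its orbit, we may *normalize* a witness so that $w=1$.

**Lemma 5.** *If $\mu$ has a witness at a point of $\widetilde Wv$, where $v$ is a vertex of $F$, then $\mathrm{Perm}(\mu)\not\subseteq\mathrm{Adm}_F(\mu)$.*

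*Proof.* After conjugating, we may assume that $a=v$ and that the region contains $A$. Then $x\in\mathrm{Perm}(\mu)$.

Suppose that $x\in\mathrm{Adm}_F(\mu)$. By Theorem HH, a chain of affine reflections leads from $a+w\mu$ to $xa$, each subtracting a positive multiple of some $\beta^\vee$ with $\beta\in w\Phi^+$. By (W2), every such $\beta$ lies in the span of $L$. This contradicts (W3). ∎

**Lemma 6.** *If $\mu$ has a witness at $a$, then so does $\mu+\nu$ for every dominant coweight $\nu$.*

*Proof.* Replace $x$ by $t_{w\nu}x$. We have $P_\mu+P_\nu\subseteq P_{\mu+\nu}$ by (1), and $t_{w\nu}$ normalizes $W_{\rm aff}(L)$. ∎

For $J\subseteq\Delta$, let $\Phi_J$ be the subsystem generated by $J$, and let $\pi$ be the orthogonal projection of $V$ onto the span of $J^\vee$.

**Lemma 7.** *Let $w\in W$. Suppose that $\pi(w\mu)$ is dominant for $\Phi_J$ and has a normalized witness $(x',1,L)$ in $\Phi_J$ at $a'$, with $w^{-1}L\subseteq\Delta$. Then $\mu$ has a witness at a vertex $a$ with $\pi(a)=a'$.*

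*Proof.* The affine subspace $\pi^{-1}(a')$ is an intersection of affine root hyperplanes, so it contains a vertex $a$. Write $x'=g\,t_{\pi(w\mu)}$ with $g\in W_{\rm aff}(J)$, and put $x=g\,t_{w\mu}$. Then
$$xz-z=(x'\pi z-\pi z)+(w\mu-\pi(w\mu)).$$
On the preimage under $\pi$ of the region for $x'$, this lies in $\operatorname{Conv}(W_Jw\mu)\subseteq P_\mu$. Conditions (W2) and (W3) for $(x,w,L)$ follow from those for $x'$. ∎

## 5. Witnesses in the classical types

**Lemma 8.** *In types $B,C,D$, let $\mu=\omega_i+\omega_j$ with $i\le n-3$ and $j\ge i+2$. In type $B$ assume $j<n$. Then $\mu$ has a witness in $\widetilde Wv_k$ for every $k$ with $2\le k\le n-2$.*

*Proof.* In type $D$ we may also assume $j<n$, by symmetry. Put $l=\min(j,n-1)$. Put $\mu'=\mu$, except in type $C$ with $j=n$, where we put $\mu'=\mu-e_n\in W\mu$.

In positions $(i,i+1,l,l+1)$, the vector $\mu'$ has entries $(h+1,h,h,h-1)$ for some $h$. Let $\lambda$ be obtained by replacing these with $(h,h,h,h)$. Put $\beta=e_i-e_{l+1}$ and $\gamma=e_{i+1}-e_l$. Then $\lambda\pm\beta$ and $\lambda\pm\gamma$ lie in $W\mu$. For $x=t_\lambda s_\beta s_\gamma\in W_{\rm aff}t_\mu$ we have
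$$xz-z=\lambda+X\beta+Y\gamma,\qquad X=z_{l+1}-z_i,\quad Y=z_l-z_{i+1}.$$
On the region
$$z_{l+1}\ge z_l\ge z_{i+1}\ge|z_i|,\qquad z_l+z_{l+1}\le1,$$
we have $X,Y\ge0$ and $X+Y\le1$. So $xz-z\in P_\mu$ there.

Let $a$ be a permutation of $v_k$ with entries $(0,0,\frac12,\frac12)$ in the four positions. It lies in the region. In these positions $xa-a$ has entries $(h+\frac12,h+\frac12,h-\frac12,h-\frac12)$.

Take $w=1$ and $L=\Delta\setminus\{\alpha_{i+1}\}$. The first $i+1$ coordinates of $a+\mu-xa$ sum to zero, which is (W2). The group $W_{\rm aff}(L)$ preserves $h_{i+1}$, whereas $h_{i+1}(xa)$ and $h_{i+1}(a+\mu)$ differ by $2$. This is (W3). ∎

The next lemma concerns the family of coweights in which Smithling found counterexamples [S4]. We need a witness at a prescribed vertex.

**Lemma 9.** *Let $\mu=(1^j,0^{n-j})$ and $2\le k<j$. Then $\mu$ has a normalized witness in $\widetilde Wv_k$, with $L=\{\alpha_{k+1},\dots,\alpha_n\}$, in each of these cases:*

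1. *type $B$;*
2. *type $D$ with $j<n$;*
3. *type $D$ with $j=n$ and $k\le n-3$.*

*Proof.* In cases 1 and 2, let $\sigma$ change the signs of coordinates $k$ and $k+1$, and put $x=t_{\mu-e_k-e_{k+1}}\sigma$. Then $xz-z$ is $\mu$ with its entries $(1,1)$ in these positions replaced by $(-2z_k,-2z_{k+1})$. Replacing them by any $(\pm1,\pm1)$ gives an element of $W\mu$. So $xz-z\in P_\mu$ on the region
$$|z_k|,\ |z_{k+1}|\le\min(z_1,1-z_1).$$

This region contains $a=((\frac12)^{k-1},-\frac12,0^{n-k})\in Wv_k$, and $a+\mu-xa=e_{k+1}$. This gives (W2). The last $n-k$ coordinates of $a+\mu$ are integers, and $W_{\rm aff}(L)$ preserves the parity of their sum. This gives (W3).

In case 3 we have $\mu=\omega_{n-2}+\alpha_n^\vee$, with $P_{\omega_{n-2}}\subseteq P_\mu$ and $\alpha_n\in L$. So the witness for $\omega_{n-2}$ from case 2 is also a witness for $\mu$. ∎

**Proposition 10.** *In types $B,C,D$, if $v_k$ is not allowed, then $\mu$ has a witness in $\widetilde Wv_k$.*

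*Proof.* We use Lemma 6 throughout.

In type $C$, we have $2\le k\le n-2$ and $(*)$ fails, so Lemma 8 applies.

In type $B$, if $\mu_{k+1}>0$ then $\ell_j>0$ for some $j>k$, and Lemma 9 applies. Otherwise $k\le n-2$, $\ell_n=0$ and $(*)$ fails, so Lemma 8 applies.

In $D_4$, Lemma 9 treats $\omega_3+\omega_4=(1,1,1,0)$, and triality gives the other two pairs.

In $D_n$ with $n\ge5$, we have $\widetilde Wv_k=\widetilde Wv_{n-k}$. So assume $k\le n/2$, which gives $k\le n-3$. If $(*)$ fails, use Lemma 8. Otherwise $\mu_{k+1}>0$. Lemma 9 treats $\omega_j$ for $k<j\le n-2$, as well as $\omega_{n-1}+\omega_n$, $2\omega_n$ and, by symmetry, $2\omega_{n-1}$.

The only remaining possibility is that $\ell_{n-1}+\ell_n=1$ and $\ell_j=0$ for $k<j\le n-2$. Then $(*)$ forces $\ell_i=0$ for all $i\le n-3$. Hence $\mu\in\{\omega_{n-1},\omega_n\}$, and $v_k$ would be allowed. ∎

## 6. Witnesses in the exceptional types

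**Lemma 11.** *Let $\Psi\subset\Phi$ be a Levi subsystem whose roots are integral at the vertex $a$. Let $\lambda=d+\eta\in W\mu$, where $\Psi$ vanishes on $d$, and $\eta$ lies in the span of $\Psi^\vee$ but not in $Q^\vee$. Assume that*
$$\beta\in\Phi\setminus\Psi,\quad\beta(d)\ge0\quad\Longrightarrow\quad\beta(\lambda)\ge0.\tag{5}$$
*Then any $x\in W_{\rm aff}t_\mu$ satisfying (W1) and $xa=a+d$ is part of a witness with $w\mu=\lambda$ and $L$ a base of $\Psi$. Condition (5) holds if $|\beta(\eta)|<1$ for all $\beta\in\Phi\setminus\Psi$.*

*Proof.* Order the roots lexicographically by their values at four points: $d$, a generic point annihilated by $\Psi$, $\lambda$, and a generic point of $V$. The resulting base $w\Delta$ contains a base $L$ of $\Psi$. By (5), $\lambda$ is dominant for $w\Delta$, so $\lambda=w\mu$.

Now $a+\lambda-xa=\eta$, which gives (W2). By integrality, $W_{\rm aff}(L)(a+\lambda)=a+\lambda+\mathbb Z\Psi^\vee$, which gives (W3). The last assertion holds because $\beta(\lambda)$ is an integer. ∎

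Let $U_m$ be the sum-zero hyperplane in $\mathbb R^m$. Let $\varepsilon_1,\dots,\varepsilon_m$ be the projections of the standard basis vectors, so that $\sum\varepsilon_i=0$. Put $\Sigma=\operatorname{Conv}(\varepsilon_1,\dots,\varepsilon_m)$. Define a linear map $z\mapsto z^*$ on $U_m$ by $\varepsilon_i^*=-\varepsilon_{m+1-i}$.

In each example below, $V$ is a product of spaces $U_m$, and we write $z=(z^1,z^2,\dots)$. The vertex $a$ is $-\varepsilon_1$ in the first factor and $0$ in the others. The region is $a+Z$ for a simplex $Z$. Given $d\in V$ and $u\in W$, we define
$$x(a+z)=a+d+uz,\qquad f(z)=x(a+z)-(a+z)=d+uz-z.$$
Since $x(0)=f(-a)$, we have $x\in W_{\rm aff}t_\mu$ as soon as $f(-a)\in\mu+Q^\vee$. For (W1), it suffices that $f$ maps the vertices of $Z$ into $P_\mu$.

### 6.1. $E_6$: the minuscule coweights and $\omega_2$

Take $V=U_3^3$. The roots are the $\varepsilon_i-\varepsilon_j$ in each factor and the vectors $\pm(\varepsilon_i,\varepsilon_j,\varepsilon_k)$. They form the orbit $W\omega_2$. One of the two minuscule orbits consists of the vectors $(\varepsilon_i,-\varepsilon_j,0)$ and their cyclic shifts. The vertex $a$ has mark $3$.

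The map $z\mapsto-(z^1,z^3,z^2)$ preserves $\Phi$ and acts trivially on $P^\vee/Q^\vee$, so it lies in $W$. Hence so do both maps $u$ in the following data.

* For the minuscule orbit, take $d=(0,-\varepsilon_3,0)$ and $uz=(z^{1*},-z^3,z^{2*})$.
* For $\omega_2$, take $d=(0,\varepsilon_1,\varepsilon_1)$ and $uz=(z^{1*},-z^3,-z^2)$.

Let $Z$ consist of the $z$ for which each $z^i$ has weakly decreasing coordinates and $((\varepsilon_3,\varepsilon_3,\varepsilon_3),z)\ge-\frac13$. Put $\kappa=\frac12(\varepsilon_1-\varepsilon_2)$. The values of $f$ at the vertices of $Z$ are:

| $z$ | minuscule | $\omega_2$ |
|---|---|---|
| $0$ | $(0,-\varepsilon_3,0)$ | $(0,\varepsilon_1,\varepsilon_1)$ |
| $(\varepsilon_1,0,0)=-a$ | $(\varepsilon_2,-\varepsilon_3,0)$ | $(\varepsilon_2,\varepsilon_1,\varepsilon_1)$ |
| $(-\varepsilon_3/2,0,0)$ | $(-\varepsilon_2/2,-\varepsilon_3,0)$ | $(-\varepsilon_2/2,\varepsilon_1,\varepsilon_1)$ |
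| $(0,\varepsilon_1,0)$ | $(0,\varepsilon_2,-\varepsilon_3)$ | $0$ |
| $(0,-\varepsilon_3/2,0)$ | $(0,-\varepsilon_3/2,\varepsilon_1/2)$ | $(0,\kappa,\kappa)$ |
| $(0,0,\varepsilon_1)$ | $(0,\varepsilon_2,-\varepsilon_1)$ | $0$ |
| $(0,0,-\varepsilon_3/2)$ | $(0,-\varepsilon_3/2,\varepsilon_3/2)$ | $(0,\kappa,\kappa)$ |

The triangle $\Sigma$ contains $0$ and each $-\varepsilon_i/2$. So the minuscule entries lie in $\Sigma\times(-\Sigma)\times0$ or in $0\times\Sigma\times(-\Sigma)$, hence in $P_\mu$. For $\omega_2$, the first three entries lie in $\Sigma\times\{\varepsilon_1\}\times\{\varepsilon_1\}$, and $(0,\kappa,\kappa)$ is the midpoint of the roots $(\varepsilon_1,\varepsilon_1,\varepsilon_1)$ and $-(\varepsilon_1,\varepsilon_2,\varepsilon_2)$. In both cases $f(-a)\in W\mu$.

Apply Lemma 11 with $\Psi$ the first $A_2$ and $\eta=(\varepsilon_1,0,0)$. Here $|\beta(\eta)|\le\frac23$ for $\beta\notin\Psi$. Using also the diagram automorphism, we obtain witnesses for $\omega_1,\omega_2,\omega_6$ at vertices of mark $3$.

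The normalized witness for $\omega_6$ has $L=\{\alpha_5,\alpha_6\}$, since this is the only $A_2$ subdiagram containing $\alpha_6$. In the minuscule case we have recovered Sauermann's result. Her example [Sa] also displaces the vertex of mark $3$ by the centroid of three weights.

### 6.2. $F_4$: the coweights $\omega_1,\omega_2,\omega_4$

Fold the preceding model. Let $V$ be the subspace $z^2=z^3$, and write $(p,q)$ for $(p,q,q)$. The restrictions of the roots of $E_6$ form $F_4$. The lattice $P^\vee=Q^\vee$ consists of the pairs of $A_2$-weights that are congruent modulo the $A_2$ root lattice.

The coweights of squared length $|p|^2+2|q|^2=2,4,6$ form the orbits of $\omega_1,\omega_4,\omega_2$ respectively, and $P_{\omega_1}\subset P_{\omega_4}\subset P_{\omega_2}$. Take the following data. Each $u$ lies in $W$ because $-1\in W$.

* For $\omega_1$, take $d=(0,\varepsilon_1)$, $\eta=(\varepsilon_1,0)$ and $uz=(z^{1*},-z^2)$.
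* For $\omega_2$, take $d=(0,-2\varepsilon_3)$, with the same $\eta$ and $u$.
* For $\omega_4$, take $d=(2\varepsilon_1,0)$, $\eta=(0,-\varepsilon_3)$ and $uz=(-z^1,z^{2*})$.

Let $Z$ be the intersection of the previous simplex with $V$. The values of $f$ at its vertices are:

| $z$ | $\omega_1$ | $\omega_2$ | $\omega_4$ |
|---|---|---|---|
| $0$ | $(0,\varepsilon_1)$ | $(0,-2\varepsilon_3)$ | $(2\varepsilon_1,0)$ |
| $(\varepsilon_1,0)=-a$ | $(\varepsilon_2,\varepsilon_1)$ | $(\varepsilon_2,-2\varepsilon_3)$ | $0$ |
| $(-\varepsilon_3/2,0)$ | $(-\varepsilon_2/2,\varepsilon_1)$ | $(-\varepsilon_2/2,-2\varepsilon_3)$ | $(\varepsilon_1-\varepsilon_2,0)$ |
| $(0,\varepsilon_1/2)$ | $0$ | $(0,\varepsilon_2-\varepsilon_3)$ | $(2\varepsilon_1,\varepsilon_2/2)$ |
| $(0,-\varepsilon_3/4)$ | $(0,\kappa)$ | $\frac34d$ | $(2\varepsilon_1,-\varepsilon_2/4)$ |

In each case $f(-a)\in Q^\vee$. The polytope $P_\mu$ contains $0$. It also contains the triangle $d+(\Sigma\times0)$ for $\omega_1$ and $\omega_2$, and the triangle $d-(0\times\Sigma)$ for $\omega_4$. This accounts for all but three entries:

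* $(0,\kappa)$ is the midpoint of $(\varepsilon_1,\varepsilon_1)$ and $-(\varepsilon_1,\varepsilon_2)$, both in $W\omega_1$;
* $(0,\varepsilon_2-\varepsilon_3)$ lies in $W\omega_4\subset P_{\omega_2}$;
* $(\varepsilon_1-\varepsilon_2,0)$ lies in $W\omega_1\subset P_{\omega_4}$.

Let $\Psi$ be the $A_2$ of the factor containing $\eta$. For $\omega_1$ and $\omega_2$, condition (5) holds as in §6.1. For $\omega_4$, the roots of the first factor vanish on $\eta$. If $\beta$ is the restriction of $(\varepsilon_i,\varepsilon_j,\varepsilon_k)$, then $\beta(d)\in\{\frac43,-\frac23\}$ and $-\frac43\le\beta(\eta)\le\frac23$. This gives (5) for $\pm\beta$. Lemma 11 yields witnesses in all three cases.

### 6.3. $E_7$: the minuscule coweight at mark 4

Take $V=U_4\times U_4\times U_2$. The roots are the $\varepsilon_i-\varepsilon_j$ in each factor, the vectors $\pm(\varepsilon_i,\varepsilon_j,\varepsilon_k)$, and the vectors $(\varepsilon_i+\varepsilon_j,\varepsilon_k+\varepsilon_l,0)$ with $i\ne j$ and $k\ne l$. The orbit $W\omega_7$ consists of all $\pm(\varepsilon_i,-\varepsilon_j,0)$, together with $(\varepsilon_i+\varepsilon_j,0,\varepsilon_k)$ and $(0,\varepsilon_i+\varepsilon_j,\varepsilon_k)$ for $i\ne j$. The vertex $a$ has mark $4$.

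Let $Z$ consist of the $z$ for which each $z^i$ has weakly decreasing coordinates and $((\varepsilon_4,\varepsilon_4,\varepsilon_2),z)\ge-\frac14$. Put $\rho=\frac12(\varepsilon_1+\varepsilon_2)\in U_4$, and take
$$d=(2\rho,0,0),\qquad\eta=(0,0,\varepsilon_1),\qquad uz=(-z^2,z^{1*},z^3).$$
The map $u$ preserves $\Phi$, so it lies in $W$. The values of $f$ at the vertices of $Z$ are:

| $z$ | $f(z)$ |
|---|---|
| $0$ and $(0,0,\varepsilon_1/2)$ | $d$ |
| $(\varepsilon_1,0,0)=-a$ | $(\varepsilon_2,-\varepsilon_4,0)$ |
| $(\rho,0,0)$ | $(\rho,\rho,0)$ |
| $(-\varepsilon_4/3,0,0)$ | $\frac23d+\frac13(-\varepsilon_3,\varepsilon_1,0)$ |
| $(0,\varepsilon_1,0)$ | $(\varepsilon_2,-\varepsilon_1,0)$ |
| $(0,\rho,0)$ | $(\rho,-\rho,0)$ |
| $(0,-\varepsilon_4/3,0)$ | $\frac23d+\frac13(-\varepsilon_3,\varepsilon_4,0)$ |

All entries lie in $P_{\omega_7}$, because $d\pm\eta\in W\omega_7$ and $\pm\rho\in\Sigma$. Also $f(-a)\in W\omega_7$. Let $\Psi$ be the $A_1$ of the third factor. Then $|\beta(\eta)|\le\frac12$ for $\beta\notin\Psi$, and Lemma 11 gives a witness.

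### 6.4. All nonzero coweights

**Proposition 12.** *In types $F_4,E_6,E_7,E_8$, every nonzero dominant coweight has a witness.*

*Proof.* By Lemma 6, it suffices to treat the fundamental coweights. For those not covered in §6.1 and §6.2 we use Lemma 7, writing $s_i=s_{\alpha_i}$.

*Type $F_4$.* For $\omega_3$, take $J=\{\alpha_1,\alpha_2,\alpha_3\}$, of type $B_3$, and $w=1$. Lemma 9 supplies the witness for $(1,1,1)$.

*Type $E_6$.* Take $J=\{\alpha_2,\dots,\alpha_6\}$, of type $D_5$. Then $\pi(\omega_4)=(1,1,1,0,0)$. By Lemma 9 it has a normalized witness with $L=\{\alpha_2,\alpha_3,\alpha_4\}$.

* For $\omega_4$, take $w=1$.
* For $\omega_3$, take $w=s_1s_3s_4s_2$. Then $w\omega_3=\omega_4-\omega_1$, and $w$ sends $\alpha_1,\alpha_3,\alpha_4$ to $\alpha_3,\alpha_4,\alpha_2$.
* The coweight $\omega_5$ follows by symmetry.

*Types $E_7$ and $E_8$.* Take $J=\{\alpha_1,\dots,\alpha_6\}$. For $\omega_i$ with $i\le6$, take $w=1$. For the others, use the witness for $\pi(\omega_6)$ with $L=\{\alpha_5,\alpha_6\}$ from §6.1.

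* For $\omega_7$, take $w=s_7s_6s_5$. It sends $\alpha_7,\alpha_6$ to $\alpha_6,\alpha_5$.
* For $\omega_8$, take $w=s_7s_6s_5s_8s_7s_6$. It sends $\alpha_8,\alpha_7$ to $\alpha_6,\alpha_5$.

In both cases $\pi(w\mu)=\pi(\omega_6)$, as required. ∎

## 7. Proofs of the main results

*Proof of Theorem 2.* If all vertices of $F$ are allowed, then §3 and Lemma 4 give equality. By Lemma 5, it remains to find a witness in the orbit of each vertex that is not allowed.

In the classical types this is Proposition 10. In $E_6$ it is §6.1, and for the vertex of mark $4$ in $E_7$ it is §6.3. Finally, the witness for $\omega_7$ in Proposition 12 lies over a vertex of mark $3$ of $E_6$. Some root takes a value in $\frac13+\mathbb Z$ there, so its mark in $E_7$ is $3$. The two vertices of $A$ of mark $3$ in $E_7$ are conjugate under $\widetilde W$, so both are covered. ∎

*Proof of Theorem 1.* For $\mu=0$, both sets are $\{1\}$. Let $\mu\ne0$. In types $E$ and $F$, apply Proposition 12 and Lemma 5 to the face $A$ itself.

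In the other types, Theorem 2 says that equality holds exactly when every vertex is allowed. For $A_n$, $G_2$ and $D_4$ this gives the stated condition at once. In $C_n$ it is equivalent to $(*)$, hence to the stated condition on the support.

In $B_n$, and in $D_n$ with $n\ge5$ and $\mu\notin\{\omega_{n-1},\omega_n\}$, the vertex $v_2$ is allowed only if $\mu_3=0$. Conversely, $\mu_3=0$ implies $(*)$ and makes every vertex allowed. The condition $\mu_3=0$ is the same as $\operatorname{supp}\mu\subseteq\{1,2\}$. ∎

*Proof of Corollary 3.* For $\mu=0$, both parahoric sets equal $W_F$. For every other $\mu$ listed in Theorem 1, all vertices are allowed. This gives (a). In the classical types all marks are at most $2$, and all minuscule coweights are listed in Theorem 1. So (b) follows from (a) and the $E_6,E_7$ row of Theorem 2. ∎
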